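\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\title[Three Bodies Released from Rest]{Three Bodies Released from Rest:\\
Short Proofs of Contraction and Side Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider three bodies that start at rest at the vertices of a triangle.
\textsc{Link}, \textsc{Osburg}, \textsc{Scholz} and \textsc{Quaschner} recently
proved two conjectures of \textsc{Moeckel}, \textsc{Montgomery} and
\textsc{Venturelli} on this motion: up to the first syzygy the moment of inertia
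decreases, and for equal masses the sides keep their order. We give simpler
proofs of both theorems in their full generality. All assertions of the first
follow from one inequality, obtained by comparing the motion with free flight in
Cartesian coordinates. No \textsc{Jacobi} coordinates, matrix \textsc{Riccati}
equation or area estimates are needed. The second follows from the monotonicity
of the angle between a side and its median. This argument covers the exponent
$\alpha=2$ together with the original range $0<\alpha<2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Three-body problem}
Let three points $q_1,q_2,q_3\in\R^2$ with masses $m_i>0$ move according to
\begin{equation}\label{eq:newton}
 m_i\ddot q_i=\sum_{j\ne i}\kappa_{ij}(r_{ij})\,(q_j-q_i),
 \qquad r_{ij}=|q_j-q_i|,
\end{equation}
where $\kappa_{ij}=\kappa_{ji}\in C^1\bigl((0,\infty),(0,\infty)\bigr)$. The main
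example is the \emph{$\alpha$-potential}, with $\alpha,G>0$:
\begin{equation}\label{eq:alpha}
 U=G\sum_{i<j}m_im_j\,r_{ij}^{-\alpha},
 \qquad \kappa_{ij}(\rho)=\alpha Gm_im_j\,\rho^{-\alpha-2}.
\end{equation}
Newtonian gravity is the case $\alpha=1$.

\subsection{Main results}
Throughout, $q=(q_1,q_2,q_3)$ is the maximal solution of \eqref{eq:newton} with
$\dot q(0)=0$ and $q(0)$ noncollinear, and the origin is its initial center of
mass. Let $[0,T_*)$ be the largest interval starting at $0$ on which $q$ exists
and is noncollinear. If the solution extends to $T_*$ with three distinct
positions, then $q(T_*)$ is collinear by maximality, and we speak of a
\emph{regular first syzygy}. The moment of inertia and the side lengths are
\[
 I_m=\sum_i m_i|q_i|^2,\qquad a_1=r_{23},\quad a_2=r_{31},\quad a_3=r_{12}.
\]

The following statements are Theorems~1.1 and~1.2 of \cite{LOSQ}, except that
the second is stated there for $0<\alpha<2$.

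\begin{theorem}\label{thm:inertia}
For all masses and all coefficients $\kappa_{ij}$ as in \eqref{eq:newton}, the
time $T_*$ is finite, $\dot I_m(0)=0$, and
\[
 \dot I_m(t)<0\qquad(0<t<T_*).
\]
In the case of a regular first syzygy, $\dot I_m(T_*)<0$ as well.
\end{theorem}

\begin{theorem}\label{thm:ordering}
Consider equal masses and the $\alpha$-potential with $0<\alpha\le2$. Let the
initial triangle be scalene, labeled so that $a_1(0)>a_2(0)>a_3(0)$. Then the
solution reaches a regular first syzygy at the finite time $T_*$, and
\[
 a_1(t)>a_2(t)>a_3(t)>0\qquad(0\le t\le T_*).
\]
\end{theorem}

\subsection{Related Research and Literature}
By a theorem of \textsc{Montgomery} \cite{Mon07}, the \textsc{Lagrange} collapse
is the only Newtonian three-body motion of negative energy and zero angular
momentum that has no syzygy, binary collisions being counted as syzygies.
\textsc{Moeckel}, \textsc{Montgomery} and \textsc{Venturelli} \cite{MMV} studied
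the passage from rest to the first syzygy and conjectured both statements above
for $\alpha=1$.

The closest work is the proof by \textsc{Link}, \textsc{Osburg}, \textsc{Scholz}
and \textsc{Quaschner} \cite{LOSQ}. For Theorem~\ref{thm:inertia} they form the
matrix $Q$ of normalized \textsc{Jacobi} vectors and, following
\textsc{Tsygvintsev} \cite{Tsy24}, derive a \textsc{Riccati} equation for
$C=Q^{-1}\dot Q$, which they show to be symmetric and negative definite. A second
argument, the concavity of the square root of the area, gives $T_*<\infty$. A
third treats the syzygy, where $C$ is undefined. We replace the matrix reduction
and all three arguments by Lemma~\ref{lem:flight}. In their notation it concerns
the inequality $C<-(b-t)^{-1}\mathbf 1_2$, but its statement and proof involve
only the positions and velocities of the bodies. Testing a quadratic form at its
first null vector, as we do there, is a standard device, familiar from
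\textsc{Hamilton}'s maximum principle \cite[Section~9]{Ham82}.

For Theorem~\ref{thm:ordering} we keep two ideas of \cite{LOSQ}: torque
reinforces an inequality between two sides, and the shortest side bounds the
kinetic energy. That paper follows the quotient of $a_j^2-a_k^2$ by the area. This
requires a kinematic identity for its derivative and a separate argument by
contradiction at the syzygy, where the quotient is singular. The quotient is a
constant multiple of the cotangent of the angle $\theta$ used below. Working with
$\theta$ removes both steps, and the boundedness of $\theta$ also excludes
collisions. The formula for the torque on a single body appears in
\textsc{Chenciner}--\textsc{Montgomery} \cite{CM00} and
\textsc{Fujiwara}--\textsc{Montgomery} \cite{FM05}, where its sign is read off
from the order of the sides. \textsc{Tsygvintsev} \cite{Tsy26} proves a related
monotonicity of individual angular momenta when their sum is nonzero.

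The authors of \cite{LOSQ} report that their Lean formalization treats
$\alpha=2$ separately, and they mention another Lean solution of the conjectures.
We have not seen either formalization, so our comparison is with their written
proof.

\subsection{Structure}
Section~\ref{sc:prelim} lists the elementary facts that we use.
Sections~\ref{sc:inertia} and~\ref{sc:ordering} contain the two proofs, which
rely on none of the cited results. Section~\ref{sc:outlook} comments on their
scope.

\section{Preliminaries}\label{sc:prelim}

\subsection{Conserved quantities}
Write $v\wedge w=\det(v,w)$ for $v,w\in\R^2$. Linear and angular momentum are
conserved and vanish initially, so at all times
\begin{equation}\label{eq:conserved}
 \sum_i m_iq_i=0,\qquad \sum_i m_i\dot q_i=0,\qquad
 \sum_i m_i\,q_i\wedge\dot q_i=0.
\end{equation}
For the $\alpha$-potential, conservation of energy gives
\begin{equation}\label{eq:energy}
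 \frac12\sum_i m_i|\dot q_i|^2=U(q)-U(q(0))\le U(q).
\end{equation}

\subsection{Attraction in a fixed direction}
Let $e\in S^1$ be a unit vector. Grouping the terms of \eqref{eq:newton} by
pairs, we get
\begin{equation}\label{eq:virial}
 \sum_i m_i(e\cdot q_i)(e\cdot\ddot q_i)
 =-\sum_{i<j}\kappa_{ij}(r_{ij})\,\bigl(e\cdot(q_j-q_i)\bigr)^2<0
 \qquad(0\le t<T_*).
\end{equation}
The inequality is strict because the bodies do not lie on a line perpendicular
to $e$.

\section{Proof of Theorem \ref{thm:inertia}}\label{sc:inertia}

\subsection{Comparison with free flight}
Fix a time $b>0$. If the forces were switched off at time $t$, the position of
body $i$ at time $b$ would be
\[
 u_i:=q_i+(b-t)\,\dot q_i .
\]
We have $\dot u_i=(b-t)\,\ddot q_i$, and \eqref{eq:conserved} gives
\begin{equation}\label{eq:u}
 \sum_i m_iu_i=0,\qquad \sum_i m_i\,q_i\wedge u_i=0.
\end{equation}
For $e\in S^1$ put
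\[
 F(t,e):=\sum_i m_i(e\cdot q_i)(e\cdot u_i).
\]
Thus $F(t,e)<0$ says that, in the direction $e$ and on average, free flight
would carry the bodies past their center of mass by time $b$. Once this holds in
every direction, it persists.

\begin{lemma}\label{lem:flight}
Let $0<s<\min(b,T_*)$. If $F(s,\cdot)<0$ on $S^1$, then $F(t,\cdot)<0$ on $S^1$
for $s\le t<\min(b,T_*)$.
\end{lemma}

\begin{proof}
Otherwise, since $S^1$ is compact, there is a first time
$\tau\in(s,\min(b,T_*))$ at which $F(\tau,e)=0$ for some $e$. Then
$\partial_tF(\tau,e)\ge0$, and $e$ is a maximum point of $F(\tau,\cdot)$.

Choose the axes so that $e=(1,0)$, and write $q_i=(x_i,y_i)$ and
$u_i=(\xi_i,\eta_i)$. Both $F(\tau,\cdot)$ and its derivative along $S^1$ vanish
at $e$. Together with \eqref{eq:u}, this gives at time $\tau$
\begin{align*}
 \sum_i m_ix_i\xi_i&=0, & \sum_i m_i(x_i\eta_i+y_i\xi_i)&=0,\\
 \sum_i m_i\xi_i&=0,    & \sum_i m_i(x_i\eta_i-y_i\xi_i)&=0.
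\end{align*}
Hence $\sum_i m_i\xi_i=0$ and $\sum_i m_i\xi_i\,q_i=0$. Three noncollinear points
are affinely independent, so $\xi_1=\xi_2=\xi_3=0$ at time $\tau$. By
\eqref{eq:virial},
\[
 \partial_tF(\tau,e)=\sum_i m_i(\dot x_i\xi_i+x_i\dot\xi_i)
 =(b-\tau)\sum_i m_ix_i\ddot x_i<0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inertia}}
It remains to choose $s$ and $b$.

\begin{proof}[Proof of Theorem~\ref{thm:inertia}]
Let $P(t,e):=\sum_i m_i(e\cdot q_i)(e\cdot\dot q_i)$. Since $\dot q(0)=0$, we
have $P(0,\cdot)=0$ and, by \eqref{eq:virial}, $\partial_tP(0,\cdot)<0$. By
compactness of $S^1$ there is $s\in(0,T_*)$ with $P<0$ on $(0,s]\times S^1$. The
sum of $P$ over the two coordinate directions is $\frac12\dot I_m$. So
$\dot I_m(0)=0$ and $\dot I_m<0$ on $(0,s]$.

Now take $b>s$ so large that
\[
 F(s,e)\le I_m(s)+(b-s)\max_{S^1}P(s,\cdot)<0\qquad(e\in S^1).
\]
Applying Lemma~\ref{lem:flight} and summing $F$ over the two coordinate
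directions, we obtain
\begin{equation}\label{eq:key}
 (b-t)\,\dot I_m(t)\le-2I_m(t)<0
\end{equation}
for $s\le t<\min(b,T_*)$. By continuity, \eqref{eq:key} also holds at
$t=\min(b,T_*)$ if the solution extends to that time without collision. It cannot
hold at $t=b$, so $T_*\le b<\infty$. Therefore \eqref{eq:key} gives $\dot I_m<0$
on $[s,T_*)$, and also at $T_*$ in the case of a regular syzygy.
\end{proof}

\section{Proof of Theorem \ref{thm:ordering}}\label{sc:ordering}

After rescaling time we may assume $G=m_1=m_2=m_3=1$. All three coefficients are
then equal to the strictly decreasing function
$\kappa(\rho)=\alpha\rho^{-\alpha-2}$.

\subsection{The angle between a side and its median}
The idea is that each median is turned towards the nearer endpoint of its side.
As the total angular momentum is zero, the side turns the opposite way, and the
acute angle between the two closes.

Let $(i,j,k)$ be $(1,2,3)$ or $(3,1,2)$, so that $a_j(0)>a_k(0)$, and put
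$r:=q_j-q_k$. Then $|r|=a_i$, and $q_1+q_2+q_3=0$ gives
\begin{equation}\label{eq:qjqk}
 q_j=\tfrac12(r-q_i),\qquad q_k=-\tfrac12(r+q_i).
\end{equation}
In particular, $q_i$ and $r$ are linearly independent on $[0,T_*)$. Let
$\theta\in(0,\pi)$ be the angle between them. For the triple under consideration,
orient the plane so that $q_i\wedge r>0$, and set $\ell:=q_i\wedge\dot q_i$. By
\eqref{eq:qjqk},
\begin{equation}\label{eq:cos}
 a_j^2-a_k^2=\tfrac14|3q_i+r|^2-\tfrac14|3q_i-r|^2=3a_i|q_i|\cos\theta .
\end{equation}
So $a_j>a_k$ exactly when $\theta$ is acute.

\begin{lemma}\label{lem:angle}
On $[0,T_*)$ the angle $\theta$ is acute and decreasing, and $\ell$ increases
strictly from $\ell(0)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:newton} and \eqref{eq:qjqk},
\begin{equation}\label{eq:torque}
 \dot\ell=\kappa(a_k)\,q_i\wedge q_j+\kappa(a_j)\,q_i\wedge q_k
 =\tfrac12\bigl(\kappa(a_k)-\kappa(a_j)\bigr)\,q_i\wedge r .
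\end{equation}
Again by \eqref{eq:qjqk}, the vanishing of the angular momentum reads
$\frac32\ell+\frac12\,r\wedge\dot r=0$. The difference of the angular velocities
of $r$ and $q_i$ is therefore
\begin{equation}\label{eq:theta}
 \dot\theta=\frac{r\wedge\dot r}{|r|^2}-\frac{q_i\wedge\dot q_i}{|q_i|^2}
 =-\ell\left(\frac3{a_i^2}+\frac1{|q_i|^2}\right).
\end{equation}
Initially $\ell=0$ and $\theta<\pi/2$. As long as $\theta$ stays acute,
\eqref{eq:torque} gives $\dot\ell>0$, hence $\ell\ge0$, and \eqref{eq:theta}
gives $\dot\theta\le0$. Thus $\theta$ never reaches $\pi/2$, and these
inequalities hold on all of $[0,T_*)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ordering}}
The same angle controls the motion as $t\to T_*$.

\begin{proof}[Proof of Theorem~\ref{thm:ordering}]
Lemma~\ref{lem:angle}, applied to both triples, shows that $a_1>a_2>a_3$ on
$[0,T_*)$. By Theorem~\ref{thm:inertia}, $T_*$ is finite and the sides are
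bounded on $[0,T_*)$.

\emph{The syzygy is regular.} Take $(i,j,k)=(3,1,2)$. Since $a_3$ is the shortest
side, \eqref{eq:energy} gives
\[
 \dot a_3^2\le|\dot q_1-\dot q_2|^2\le4U\le12\,a_3^{-\alpha}.
\]
As $\alpha\le2$ and $a_3$ is bounded, $a_3|\dot a_3|\le c$ for some constant $c$.
Fix $s\in(0,T_*)$. On $[s,T_*)$ we have $\ell\ge\ell(s)>0$, so \eqref{eq:theta}
yields
\[
 \left|\frac{d}{dt}\log a_3\right|\le\frac{c}{a_3^2}
 \le-\frac{c}{3\ell(s)}\,\dot\theta .
\]
The total decrease of $\theta$ is less than $\pi/2$. Hence $a_3$, and with it
every side, is bounded away from zero on $[0,T_*)$. The accelerations are then
bounded, so the positions and velocities converge as $t\to T_*$, and the limiting
positions are distinct. The solution therefore extends through $T_*$, where it
has a regular syzygy.

\emph{The ordering is strict at $T_*$.} For either triple, \eqref{eq:cos} and
Lemma~\ref{lem:angle} give
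\[
 a_j^2-a_k^2\ge3a_i|q_i|\cos\theta(0)
\]
on $[0,T_*)$, and by continuity at $T_*$. The right side is positive at $T_*$,
because $\ell(T_*)>0$ forces $q_i(T_*)\ne0$.
\end{proof}

\begin{remark}[Middle body]
At the syzygy the longest side $a_1$ joins the two outer bodies. As noted in
\cite{LOSQ}, body~$1$ is therefore the one in the middle.
\end{remark}

\section{Outlook}\label{sc:outlook}

\subsection{Other exponents}
The hypothesis $\alpha\le2$ served only to bound $a_3|\dot a_3|$. For $\alpha>2$,
Lemma~\ref{lem:angle} still gives the ordering on $[0,T_*)$, in agreement with
\cite{LOSQ}, but our argument does not exclude a collision at $T_*$.

\subsection{More bodies and higher dimensions}
Theorem~\ref{thm:inertia} remains true for $n$ bodies released from the vertices
of a nondegenerate simplex in $\R^{n-1}$, with ``collinear'' replaced by
``contained in a hyperplane''. This extension is suggested in \cite{LOSQ}; for the
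degeneration of bounded solutions see \cite{Mon19}. To prove it, let $e$ range
over $S^{n-2}$. In Lemma~\ref{lem:flight}, take $y_i=e'\cdot q_i$ and
$\eta_i=e'\cdot u_i$ for each unit vector $e'\perp e$. The same four equations
hold for every $e'$, so $\sum_i m_i\xi_i=0$ and $\sum_i m_i\xi_iq_i=0$, and affine
independence again gives $\xi_i=0$. The rest of Section~\ref{sc:inertia} is
unchanged, with sums over $n-1$ coordinate directions.

\section*{Disclosure of AI use}
This note, including its proofs, was written by Claude, an AI system.

\begin{thebibliography}{LOSQ26}

\bibitem[CM00]{CM00}
A.~Chenciner and R.~Montgomery,
\emph{A remarkable periodic solution of the three-body problem in the case of
equal masses}, Ann. of Math. (2) \textbf{152} (2000), 881--901.

\bibitem[FM05]{FM05}
T.~Fujiwara and R.~Montgomery,
\emph{Convexity in the figure eight solution to the three-body problem},
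Pacific J. Math. \textbf{219} (2005); arXiv:math/0308252.

\bibitem[Ham82]{Ham82}
R.~S. Hamilton,
\emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[LOSQ26]{LOSQ}
M.~Link, L.~Osburg, M.~Scholz and M.~Quaschner,
\emph{Dropping three bodies: moment of inertia and side ordering},
arXiv:2611.41774 (2026).

\bibitem[MMV12]{MMV}
R.~Moeckel, R.~Montgomery and A.~Venturelli,
\emph{From brake to syzygy},
Arch. Ration. Mech. Anal. \textbf{204} (2012), 1009--1060; arXiv:1109.1089.

\bibitem[Mon07]{Mon07}
R.~Montgomery,
\emph{The zero angular momentum, three-body problem: all but one solution has
syzygies}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1933--1946.

\bibitem[Mon19]{Mon19}
R.~Montgomery,
\emph{Oscillating about coplanarity in the 4 body problem},
Invent. Math. \textbf{218} (2019); arXiv:1811.00608.

\bibitem[Tsy24]{Tsy24}
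A.~Tsygvintsev,
\emph{Velocity syzygies and bounding syzygy moments in the planar three-body
problem}, C. R. Math. \textbf{362} (2024), 1785--1791.

\bibitem[Tsy26]{Tsy26}
A.~Tsygvintsev,
\emph{A moment box for the planar three-body problem},
arXiv:2612.45249 (2026).

\end{thebibliography}

\end{document}
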